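\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\les}{\leqslant}
\newcommand{\g}{\geqslant}
\newcommand{\lesa}{\lesssim}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[A short proof of GWP for the energy-critical Zakharov system]{A short proof of global well-posedness for the energy-critical Zakharov system below the ground state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Candy, Herr and Nakanishi proved that the Zakharov system in dimension $d=4$ is globally well-posed for all data with energy and wave mass below those of the ground state. We give a short proof of their theorem which needs neither bilinear Fourier restriction estimates nor a profile decomposition. It rests on an endpoint Strichartz estimate with a loss of half a derivative, which holds for every potential that is below the ground state in $L^2$ and Lipschitz in time with values in $\dot H^{-1}$. The conserved energy pays for the loss.
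\end{abstract}

\keywords{Zakharov system, global well-posedness, ground state, Strichartz estimate with loss}
\subjclass[2020]{Primary: 35Q55. Secondary: 35J10, 35L70}

\maketitle

\section{Introduction}

The Zakharov system \cite{Z} models Langmuir waves in a plasma by coupling a Schr\"odinger equation for the envelope $u$ of the electric field to a wave equation for the ion density $v$. With unit sound speed and $V=v-i|\nabla|^{-1}\p_tv$, it reads
\begin{equation}\label{eq:Z}
\begin{split}
 i\p_tu+\Delta u&=\Re(V)u,\\
 i\p_tV+|\nabla|V&=-|\nabla||u|^2 .
\end{split}
\end{equation}
We work in the energy-critical dimension, so $u,V:\R^{1+4}\to\C$, and we write $\|\cdot\|_p$ for the norm of $L^p(\R^4)$. The conserved mass and energy are
\[
 M(u)=\|u\|_2^2,\qquad E_Z(u,V)=\int_{\R^4}\frac12|\nabla u|^2+\frac14|V|^2+\frac12\Re(V)|u|^2\,dx .
\]
The Aubin--Talenti function $W(x)=(1+|x|^2/8)^{-1}$ solves $-\Delta W=W^3$ and gives equality in the Sobolev inequality
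\begin{equation}\label{eq:sob}
 S\|\phi\|_4^2\les\|\nabla\phi\|_2^2,\qquad S:=\|W^2\|_2 .
\end{equation}
The static solution $(W,-W^2)$ of \eqref{eq:Z} is called the ground state. Its energy is $S^2/4$.

Candy, Herr and Nakanishi \cite{CHN23} showed that \eqref{eq:Z} is locally well-posed in $H^s\times H^\ell$ when
\begin{equation}\label{eq:sl}
 \ell\g0,\qquad \max\Big\{\ell-1,\frac{\ell+1}2\Big\}\les s\les\ell+2,\qquad (s,\ell)\neq(2,0),(2,3).
\end{equation}
This range contains the energy space $H^1\times L^2$. However, the lifespan there depends on the profile of the wave data, so a bound on the energy norm does not by itself give global existence. Blow-up slightly above the ground state has been constructed by Krieger and Schmid \cite{KS}. Below the ground state, Guo and Nakanishi \cite{GN} proved global existence and scattering for radial data, in analogy with the theorem of Kenig and Merle \cite{KM} for the cubic NLS. Global existence without symmetry is the main result of \cite{CHN21}, and the purpose of this paper is to give a short proof of it.

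\begin{theorem}[Candy--Herr--Nakanishi \cite{CHN21}]\label{thm:gwp}
Suppose that $(s,\ell)$ satisfies \eqref{eq:sl} with $s\g1$, and that $(f,g)\in H^s(\R^4)\times H^\ell(\R^4)$ obeys
\[
 E:=E_Z(f,g)<E_Z(W,-W^2),\qquad \|g\|_2\les\|W^2\|_2 .
\]
Then there is a unique global solution $(u,V)\in C(\R;H^s\times H^\ell)$ of \eqref{eq:Z} with $(u,V)(0)=(f,g)$ and $u\in L^2_{t,loc}W^{\frac12,4}_x$. It depends on the data in a locally Lipschitz way, it conserves mass and energy, and for all $t\in\R$
\begin{equation}\label{eq:bounds}
 \|\nabla u(t)\|_2^2\les\frac{\|W^2\|_2^2}{E_Z(W,-W^2)-E}\,E,\qquad \|V(t)\|_2^2\les4E .
\end{equation}
\end{theorem}

The proof in \cite{CHN21} goes through a Strichartz estimate for free wave potentials which is global in time, loses no derivatives, and is uniform in the potential. That estimate is obtained from a profile decomposition, and the error terms are controlled by new inhomogeneous bilinear restriction estimates in adapted function spaces. We know of no other proof of Theorem \ref{thm:gwp}. The scattering theorem of Candy and Nakanishi \cite{C,CN} and the stochastic extension \cite{HRSZ} both build on the estimate of \cite{CHN21}.

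Our starting point is that global existence requires much less. A solution can be continued as long as $u\in L^2_tW^{\frac12,4}_x$, and this is a Strichartz norm at the level of $H^{\frac12}$. The energy controls $H^1$, so we can afford to lose half a derivative. With this loss, the following linear estimate holds for a class of potentials that includes the full nonlinear wave $\Re(V)$.

\begin{theorem}[Strichartz estimate with loss]\label{thm:loss}
Let $0<B<S$ and $I=[0,T]$. Suppose that $v\in C(I;L^2(\R^4))$ is real-valued and
\begin{equation}\label{eq:v}
 \|v(t)\|_2\les B,\qquad \|v(t)-v(t')\|_{\dot H^{-1}}\les B|t-t'|\qquad(t,t'\in I).
\end{equation}
If $u\in C(I;H^1)\cap L^2(I;W^{\frac12,4})$ solves $i\p_tu+\Delta u=vu$, then
\[
 \|u\|_{L^2(I;B^{1/2}_{4,2})}\les C(1+T)^{\frac12}\|\nabla u\|_{L^\infty(I;L^2)},
\]
where $C$ depends only on $B$.
\end{theorem}

By \eqref{eq:v}, the part of $v$ with frequencies at most $\mu$ is almost static on time intervals of length $\ll\mu^{-1}$. Summing a static Strichartz estimate over such intervals costs a factor $\mu^{1/2}$, which is exactly the permitted loss. Two points then need attention.

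First, the static estimate must be uniform over all potentials of norm at most $B$. We deduce this from Mizutani's resolvent bound for one fixed potential \cite{Miz}, a result on which \cite{CHN21} also relies. The argument extracts a single weak limit from a sequence of approximate eigenfunctions, and the potentials are never decomposed.

Second, a large rough potential does not approximately commute with spatial frequency projections. It does approximately commute with short translations in time. We therefore estimate the differences $u(t+h)-u(t)$, and recover spatial regularity afterwards from an elliptic estimate at fixed time. Dispersion of the wave equation plays no role.

Several ingredients are borrowed. Strichartz estimates on time intervals of frequency-dependent length go back to Bahouri--Chemin \cite{BC} and, for the Schr\"odinger equation, to Burq--G\'erard--Tzvetkov \cite{BGT}. Freezing the potential in order to apply \cite{Miz} is how a single profile is handled in \cite{GN,CHN21}. Finding a nonzero weak limit modulo symmetries is an idea of Lieb \cite{Lieb}. The passage from resolvent bounds to Strichartz estimates follows Kato \cite{Kato} and Rodnianski--Schlag \cite{RS}, see also \cite{BM}. Our commutator estimate is of the type used by Constantin--E--Titi \cite{CET}, and the variational argument is that of \cite{GN}.

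No result of \cite{CHN21} is used below. We bypass, and do not reprove, its lossless Strichartz estimate and the uniform lifespan bound derived from it. As in \cite{CHN21}, the dependence of the constants on $B$ is not effective.

\subsection{Organisation of the paper}
Section \ref{sec:prel} fixes notation and states the linear estimates taken from the literature. Section \ref{sec:static} treats static potentials, and Section \ref{sec:loss} contains the proof of Theorem \ref{thm:loss}. In Section \ref{sec:gwp} we recall the local theory and prove Theorem \ref{thm:gwp}.

\section{Preliminaries}\label{sec:prel}

\subsection{Fourier multipliers}
The letters $\la,\mu,\nu,K$ denote dyadic numbers in $\{1,2,4,\dots\}$. Fix $\psi\in C_c^\infty((-2,2))$ with $0\les\psi\les1$ and $\psi=1$ on $[-1,1]$, and put
\[
 P_{\les\la}=\psi(|\nabla|/\la),\qquad P_{>\la}=1-P_{\les\la},\qquad P_1=P_{\les1},\qquad P_\la=P_{\les\la}-P_{\les\la/2}\quad(\la\g2).
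\]
We abbreviate $\phi_\la=P_\la\phi$, and similarly $\phi_{\les\la}$ and $\phi_{>\la}$. The convolution kernel of $P_{\les\la}$ is $\la^4k(\la x)$, where $k$ is a real, even Schwartz function.

Let $G=(-\Delta)^{-1}$. By \eqref{eq:sob} and duality, $|\nabla|^{-1}$ has norm at most $S^{-1/2}$ from $L^2$ to $L^4$ and from $L^{4/3}$ to $L^2$. Since $P_{>\la}$ is a contraction on $L^2$, this gives
\begin{equation}\label{eq:G}
 \|Gf\|_4\les S^{-1}\|f\|_{4/3},\qquad \|P_{>\la}Gf\|_4\les S^{-1}\|f\|_{4/3}.
\end{equation}

\subsection{Function spaces}
We use the norms
\[
 \|\phi\|_{W^{\si,4}}=\|(1-\Delta)^{\si/2}\phi\|_4,\qquad \|\phi\|_{B^\si_{4,2}}=\Big(\sum_\la\la^{2\si}\|\phi_\la\|_4^2\Big)^{\frac12},
\]
and the standard embeddings
\begin{equation}\label{eq:emb}
 B^{1/2}_{4,2}\subset W^{\frac12,4}\subset L^8\cap B^\si_{4,2}\qquad(\si<\tfrac12).
\end{equation}
For a function $u$ on a given time interval, set
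\begin{equation}\label{eq:omega}
 \omega_\mu=\sum_\nu\min\Big\{1,\frac\nu\mu\Big\}\|u_\nu\|_{L^2_tL^4_x}.
\end{equation}
Young's inequality for sequences shows that, uniformly in $\frac14\les\si\les\frac12$,
\begin{equation}\label{eq:young}
 \Big(\sum_\mu\mu^{2\si}\omega_\mu^2\Big)^{\frac12}\lesa\|u\|_{L^2_tB^\si_{4,2}}.
\end{equation}
We also need the refined Sobolev inequality of G\'erard--Meyer--Oru \cite{GMO}, in the form
\begin{equation}\label{eq:GMO}
 \|\phi_{>2}\|_4^2\lesa\|\nabla\phi_{>2}\|_2\,\sup_\la\la^{-1}\|\phi_{\les\la}\|_\infty .
\end{equation}

\subsection{Known linear estimates}
The endpoint Strichartz estimate of Keel--Tao \cite{KT} states that on any interval containing $t_0$,
\begin{equation}\label{eq:KT}
 \|w\|_{L^2_tL^4_x}\lesa\|w(t_0)\|_2+\|(i\p_t+\Delta)w\|_{L^2_tL^{4/3}_x}.
\end{equation}
Let $q\in L^2$ be real with $\|q\|_2<S$, and let $\zeta\in\C\setminus\R$. By \eqref{eq:sob} and the Lax--Milgram lemma, the resolvent
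\[
 R_q(\zeta)=(-\Delta+q-\zeta)^{-1}:H^{-1}\to H^1
\]
exists. In particular it is defined on $L^{4/3}$. In the free case, Kenig--Ruiz--Sogge \cite{KRS} proved
\begin{equation}\label{eq:KRS}
 \|R_0(\zeta)f\|_4\lesa\|f\|_{4/3},\qquad \|R_0(\zeta)f\|_{10/3}\lesa|\zeta|^{-\frac15}\|f\|_{10/7}.
\end{equation}
The explicit formula in terms of Hankel functions shows that the convolution kernel of $R_0(\zeta)$ is
\begin{equation}\label{eq:kernel}
 O\big(|x|^{-2}+|x|^{-\frac32}\big)\qquad\text{uniformly for }|\zeta|\les1,
\end{equation}
see \cite[Section 2.1]{Miz}. Finally, we use the following consequence of \cite[Lemma 1.3 and Theorem 1.4]{Miz}, which includes the absence of embedded eigenvalues. It gives no information on how the bound depends on $q$.

\begin{theorem}[Mizutani]\label{thm:miz}
For each fixed real $q\in L^2(\R^4)$ with $\|q\|_2<S$,
\[
 \sup_{\zeta\in\C\setminus\R}\|R_q(\zeta)\|_{L^{4/3}\to L^4}<\infty.
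\]
\end{theorem}

\section{Uniform estimates for static potentials}\label{sec:static}

In this section and the next we fix $0<B<S$. Implicit constants may depend on $B$.

\subsection{The resolvent}
We begin with two compactness properties of the free resolvent.

\begin{lemma}\label{lem:compact}
Let $\zeta_n\in\C\setminus\R$ with $|\zeta_n|\les1$, let $(g_n)$ be bounded in $L^{4/3}$, and put $\phi_n=R_0(\zeta_n)g_n$.
\begin{enumerate}
\item The sequence $(P_{>2}\phi_n)$ is bounded in $H^1$, and $(\phi_n)$ is precompact in $L^2_{loc}$.
\item If $(g_n)$ is precompact in $L^{4/3}$, then $(\phi_n)$ is precompact in $L^4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $H^1$ bound holds because $L^{4/3}\subset\dot H^{-1}$ and $||\xi|^2-\zeta_n|\g\frac34|\xi|^2$ for $|\xi|\g2$. By \eqref{eq:KRS}, $(P_{\les2}\phi_n)$ is bounded in $W^{1,4}$. Thus (i) follows from Rellich's theorem.

For (ii), by \eqref{eq:KRS} and density it suffices to treat a constant sequence $g_n=g\in C_c^\infty$. In that case \eqref{eq:kernel} gives $|\phi_n|+|\nabla\phi_n|\les C_g(1+|x|)^{-3/2}\in L^4$, and we conclude by the Arzel\`a--Ascoli theorem and dominated convergence.
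\end{proof}

\begin{lemma}\label{lem:res}
For all real $q$ with $\|q\|_2\les B$ and all $\zeta\in\C\setminus\R$, we have $\|R_q(\zeta)f\|_4\lesa\|f\|_{4/3}$, with a constant depending only on $B$.
\end{lemma}

\begin{proof}
If not, there are real $q_n$ with $\|q_n\|_2\les B$, numbers $\zeta_n\in\C\setminus\R$, and $\phi_n\in H^1$ such that
\begin{equation}\label{eq:quasi}
 \|\phi_n\|_4=1,\qquad f_n:=(-\Delta+q_n-\zeta_n)\phi_n\to0\quad\text{in }L^{4/3}.
\end{equation}
For any $\rho_n>0$ and $x_n\in\R^4$, these properties are preserved by the substitution
\begin{equation}\label{eq:scale}
 (\phi_n,q_n,\zeta_n)\mapsto\big(\rho_n\phi_n(x_n+\rho_n\,\cdot),\ \rho_n^2q_n(x_n+\rho_n\,\cdot),\ \rho_n^2\zeta_n\big).
\end{equation}
Note also that $\phi_n=R_0(\zeta_n)(f_n-q_n\phi_n)$, and that $f_n-q_n\phi_n$ is bounded in $L^{4/3}$.

\textbf{Step 1: Choice of scale and position.}
First rescale so that $|\zeta_n|=1$. Then $P_{>2}\phi_n$ is bounded in $H^1$ by Lemma \ref{lem:compact}. Since $P_{\les2}$ maps $L^{4/3}$ to $L^{10/7}$, the second estimate in \eqref{eq:KRS} shows that $P_{\les2}\phi_n$ is bounded in $L^{10/3}$. With $m_n=\sup_\la\la^{-1}\|P_{\les\la}\phi_n\|_\infty$, H\"older's inequality and \eqref{eq:GMO} give
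\[
 1\les\|P_{\les2}\phi_n\|_4+\|P_{>2}\phi_n\|_4\lesa m_n^{1/6}+m_n^{1/2}.
\]
Hence there are $c>0$, $\la_n\g1$ and $x_n\in\R^4$ with $|P_{\les\la_n}\phi_n(x_n)|\g c\la_n$. After applying \eqref{eq:scale} with $\rho_n=\la_n^{-1}$, we have \eqref{eq:quasi} together with
\begin{equation}\label{eq:nonzero}
 |\zeta_n|\les1,\qquad\Big|\int_{\R^4}k\phi_n\,dx\Big|\g c .
\end{equation}

\textbf{Step 2: The weak limit.}
Passing to a subsequence, $q_n\rightharpoonup q$ weakly in $L^2$, where $q$ is real and $\|q\|_2\les B$. By Lemma \ref{lem:compact}(i) we may also assume that $\phi_n$ converges in $L^2_{loc}$. Then $(q-q_n)\phi_n$ tends to zero in the sense of distributions. Being bounded in $L^{4/3}$, it tends to zero weakly in $L^{4/3}$.

Put $\eta_n=R_q(\zeta_n)k$. Theorem \ref{thm:miz}, applied to the single potential $q$, shows that $(\eta_n)$ is bounded in $L^4$. Since
\[
 \eta_n=R_0(\zeta_n)(k-q\eta_n),
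\]
the sequence is precompact in $L^2_{loc}$ by Lemma \ref{lem:compact}(i). Approximating $q$ in $L^2$ by bounded functions of compact support, we see that $(q\eta_n)$ is precompact in $L^{4/3}$. By Lemma \ref{lem:compact}(ii), $(\eta_n)$ is therefore precompact in $L^4$. Integrating by parts, we obtain
\[
 \int_{\R^4}k\phi_n\,dx=\int_{\R^4}\eta_n\,(-\Delta+q-\zeta_n)\phi_n\,dx=\int_{\R^4}\eta_n\big(f_n+(q-q_n)\phi_n\big)\,dx\to0,
\]
which contradicts \eqref{eq:nonzero}.
\end{proof}

\subsection{The Strichartz estimate}

\begin{lemma}\label{lem:static}
Let $q\in L^2\cap L^\infty(\R^4)$ be real with $\|q\|_2\les B$. For any compact interval $J\ni t_0$ and any $w\in C^1(J;H^2)$,
\[
 \|w\|_{L^2(J;L^4)}\lesa\|w(t_0)\|_2+\|(i\p_t+\Delta-q)w\|_{L^2(J;L^{4/3})},
\]
with a constant depending only on $B$.
\end{lemma}

\begin{proof}
After splitting $J$ at $t_0$, translating and reversing time, we may assume that $t_0=0=\min J$. Let $w_0$ solve
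\[
 (i\p_t+\Delta)w_0=(i\p_t+\Delta-q)w\quad\text{on }J,\qquad w_0(0)=w(0),
\]
and extend it by zero outside $J$. By \eqref{eq:KT}, it suffices to bound $w$ by $w_0$ in $L^2(J;L^4)$. On $J$ we have $w=w_0+y$, where
\[
 y(t)=-i\int_0^te^{i(t-t')(\Delta-q)}qw_0(t')\,dt'\in L^\infty([0,\infty);L^2).
\]
For $\Im\zeta>0$, the transform $\widetilde y(\zeta)=\int_0^\infty e^{it\zeta}y(t)\,dt$ equals $-R_q(\zeta)q\widetilde w_0(\zeta)$. Put $a=|q|^{1/2}$, so that
\[
 \|a\phi\|_2\lesa\|\phi\|_4,\qquad\|q\phi\|_{4/3}\lesa\|a\phi\|_2 .
\]
Lemma \ref{lem:res} now yields $\|a\widetilde y(\zeta)\|_2\lesa\|a\widetilde w_0(\zeta)\|_2$. Applying Plancherel's theorem in $\Re\zeta$ and letting $\Im\zeta\to0$, we get $\|ay\|_{L^2_{t,x}}\lesa\|aw_0\|_{L^2_{t,x}}$. Finally, $(i\p_t+\Delta)y=qw$ on $J$, so \eqref{eq:KT} gives
\[
 \|y\|_{L^2(J;L^4)}\lesa\|aw\|_{L^2(J;L^2)}\lesa\|aw_0\|_{L^2(J;L^2)}\lesa\|w_0\|_{L^2(J;L^4)}.\qedhere
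\]
\end{proof}

\section{The Strichartz estimate with loss}\label{sec:loss}

In this section we prove Theorem \ref{thm:loss}. Let $u$ and $v$ be as in its statement, and put $N=\|\nabla u\|_{L^2(I;L^2)}$. The equation and \eqref{eq:sob} show that $u\in C^1(I;H^{-1})$ and
\begin{equation}\label{eq:N}
 \|u\|_{L^2_tL^4_x}+\|\p_tu\|_{L^2_t\dot H^{-1}_x}\lesa N .
\end{equation}
We write $\delta_hu(t)=u(t+h)-u(t)$ for $t\in I_h=[0,T-h]$. Time norms of expressions involving $\delta_h$ are taken over $I_h$, and all other unspecified time norms over $I$. Let $\la_0$ be the least dyadic number with $\la_0\g2+2/T$, so that $\la^{-2}\les\la^{-1}\les T/2$ for $\la\g\la_0$.

Fix $\frac14\les\si<\frac12$. We measure the regularity of $u$ in space and in time by
\[
 X=\|u\|_{L^2_tB^\si_{4,2}},\qquad Y=\Big(\sum_{\la\g\la_0}\la^{2\si}\Omega_\la^2\Big)^{\frac12},\qquad\text{where}\quad\Omega_\la=\sup_{0<h\les\la^{-2}}\|\delta_hu\|_{L^2_tL^4_x}.
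\]
The only purpose of taking $\si<\frac12$ is that $X<\infty$ by \eqref{eq:emb}. All constants are independent of $\si$ and $T$.

\subsection{Regularity in time}

\begin{lemma}\label{lem:time}
For every dyadic $K\g1$ we have $Y\lesa KN+K^{-\si}X$, with a constant independent of $K$.
\end{lemma}

\begin{proof}
Fix $\la\g\la_0$ and $0<h\les\la^{-2}$, and put $\mu=K\la$. The potential $q=v_{\les\mu}$ is real and bounded, and by \eqref{eq:v}
\begin{equation}\label{eq:q}
 \|q(t)\|_2\les B,\qquad\|q(t)-q(t')\|_2\les2B\mu|t-t'| .
\end{equation}

\textbf{Step 1: The regularised equation.}
We have $(i\p_t+\Delta-q)u_{\les\mu}=r$, where at each time
\[
 r=P_{\les\mu}(vu)-v_{\les\mu}u_{\les\mu}=v_{\les\mu}u_{>\mu}+\int_{\R^4}\mu^4k(\mu y)\,v(\cdot-y)\big[u(\cdot-y)-u\big]\,dy .
\]
Since $\|u_\nu(\cdot-y)-u_\nu\|_4\lesa\min\{1,\nu|y|\}\|u_\nu\|_4\les(1+\mu|y|)\min\{1,\nu/\mu\}\|u_\nu\|_4$, H\"older's inequality gives
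\begin{equation}\label{eq:r}
 \|r\|_{L^2_tL^{4/3}_x}+\|u_{>\mu}\|_{L^2_tL^4_x}\lesa\omega_\mu ,
\end{equation}
with $\omega_\mu$ as in \eqref{eq:omega}. The difference $w=\delta_hu_{\les\mu}\in C^1(I_h;H^2)$ solves
\[
 (i\p_t+\Delta-q)w=F:=(\delta_hq)\,u_{\les\mu}(\cdot+h)+\delta_hr ,
\]
and by \eqref{eq:N}, \eqref{eq:q} and \eqref{eq:r},
\begin{equation}\label{eq:F}
 \|F\|_{L^2(I_h;L^{4/3})}\lesa\mu hN+\omega_\mu\les K\la^{-1}N+\omega_\mu .
\end{equation}

\textbf{Step 2: Freezing the potential.}
Let $0<c<1$. Since $|I_h|\g T/2\g\mu^{-1}$, we can divide $I_h$ into intervals $J$ with $\frac c{2\mu}\les|J|\les\frac c\mu$. Let $t_J$ minimise $\|w(t)\|_2$ on $J$. Lemma \ref{lem:static} with the static potential $q(t_J)$, together with \eqref{eq:q}, gives
\[
 \|w\|_{L^2(J;L^4)}\lesa|J|^{-\frac12}\|w\|_{L^2(J;L^2)}+\|F\|_{L^2(J;L^{4/3})}+c\|w\|_{L^2(J;L^4)} .
\]
We fix $c=c(B)$ so small that the last term can be absorbed. Squaring and summing over $J$, we find
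\begin{equation}\label{eq:w}
 \|w\|_{L^2(I_h;L^4)}\lesa\mu^{\frac12}\|\delta_hu\|_{L^2_{t,x}}+\|F\|_{L^2(I_h;L^{4/3})} .
\end{equation}

\textbf{Step 3: Summation.}
As $h\les\la^{-2}$, we have
\[
 \la\|\delta_hu\|_{L^2_{t,x}}\les e_\la:=2\la\|u_{>\la}\|_{L^2_{t,x}}+\la^{-1}\|\p_tu_{\les\la}\|_{L^2_{t,x}},
\]
and $\sum_\la e_\la^2\lesa N^2$ by Plancherel's theorem and \eqref{eq:N}. Writing $\delta_hu=w+\delta_hu_{>\mu}$ and using \eqref{eq:r}--\eqref{eq:w}, we obtain
\[
 \Omega_\la\lesa K^{\frac12}\la^{-\frac12}e_\la+K\la^{-1}N+\omega_{K\la}.
\]
Multiply by $\la^\si$ and take the $\ell^2$ norm in $\la$. Since $\si\les\frac12$, the first two terms contribute $O(KN)$. The last contributes $O(K^{-\si}X)$ by \eqref{eq:young}.
\end{proof}

\subsection{An elliptic estimate}
By \eqref{eq:G}, the operator $1+Gq$ is invertible on $L^4$ if $\|q\|_2\les B$. A Gronwall argument in the frequency variable carries the bound over to $B^\si_{4,2}$.

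\begin{lemma}\label{lem:elliptic}
Let $\|q\|_2\les B$, $\phi\in L^4$ and $z=\phi+G(q\phi)$. Then $\|\phi\|_{B^\si_{4,2}}\lesa\|z\|_{B^\si_{4,2}}$.
\end{lemma}

\begin{proof}
Put $\kappa=1-B/S>0$. By \eqref{eq:G} we have $\kappa\|\phi\|_4\les\|z\|_4$, and likewise
\begin{equation}\label{eq:tail}
 \kappa\|\phi_{>\la}\|_4\les\|z_{>\la}\|_4+\|P_{>\la}G(q\phi_{\les\la})\|_4 .
\end{equation}
The function $P_{>\la}(q_\nu\phi_{\les\la})$ has frequencies of size $\max\{\la,\nu\}$, and $\|q_\nu\|_4\lesa\nu\|q_\nu\|_2$. Hence
\[
 \|P_{>\la}G(q\phi_{\les\la})\|_4\lesa b_\la\,\la^{-1}\|\phi_{\les\la}\|_\infty,\qquad b_\la:=\sum_\nu\min\Big\{\frac\nu\la,\frac\la\nu\Big\}\|q_\nu\|_2,
\]
and $\sum_\la b_\la^2\lesa B^2$ by Young's inequality. Let $A_\la=\sum_{\nu\les\la}\nu^{2\si}\|\phi_\nu\|_4^2$. The Bernstein and Cauchy--Schwarz inequalities give
\[
 \la^{\si-1}\|\phi_{\les\la}\|_\infty\lesa\sum_{\nu\les\la}\Big(\frac\nu\la\Big)^{1-\si}\nu^\si\|\phi_\nu\|_4\lesa A_{2\la}^{1/2}.
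\]
Since $\phi_{4\la}=P_{4\la}\phi_{>\la}$, it follows from \eqref{eq:tail} that
\[
 A_{4\la}\les(1+Cb_\la^2)A_{2\la}+C\la^{2\si}\|z_{>\la}\|_4^2\qquad(\la\g1).
\]
Iterating this inequality, and using $A_2\lesa\|\phi\|_4^2\lesa\|z\|_4^2$, we conclude that
\[
 \sup_\la A_\la\les\exp\Big(C\sum_\la b_\la^2\Big)\Big(A_2+C\sum_\la\la^{2\si}\|z_{>\la}\|_4^2\Big)\lesa\|z\|_{B^\si_{4,2}}^2 .\qedhere
\]
\end{proof}

\subsection{Regularity in space}

\begin{lemma}\label{lem:space}
We have $X\lesa Y+\la_0^{1/2}N$.
\end{lemma}

\begin{proof}
Put $z=u+G(vu)$, so that the equation becomes $i\p_tu=-\Delta z$. Lemma \ref{lem:elliptic}, applied at each time, gives $X\lesa\|z\|_{L^2_tB^\si_{4,2}}$. The frequencies $\la<\la_0$ contribute $O(\la_0^{1/2}N)$ to this norm, because $\|z\|_{L^2_tL^4_x}\lesa N$. So it suffices to prove
\begin{equation}\label{eq:z}
 \|z_\la\|_{L^2_tL^4_x}\lesa\Omega_\la+\la^{-1}N\qquad(\la\g\la_0).
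\end{equation}

Let $h=\la^{-2}$ and $0<\tau\les h$. We first bound the difference
\[
 \delta_\tau z=\delta_\tau u+G\big(v(\cdot+\tau)\,\delta_\tau u\big)+G(u\,\delta_\tau v).
\]
By \eqref{eq:G}, the first two terms are $O(\Omega_\la)$ in $L^2_tL^4_x$. For the third, \eqref{eq:v} lets us write $\delta_\tau v=\nabla\cdot\beta$ at each time, with $\beta\in H^1$ and $\|\beta\|_2\les B\la^{-2}$. Then $u\,\delta_\tau v=\nabla\cdot(u\beta)-\beta\cdot\nabla u$, and Bernstein's inequality yields
\[
 \|P_\la G(u\,\delta_\tau v)\|_4\lesa\la\|u\beta\|_{4/3}+\la\|\beta\cdot\nabla u\|_1\lesa\la^{-1}\|\nabla u\|_2 .
\]
Consequently
\begin{equation}\label{eq:dz}
 \|\delta_\tau z_\la\|_{L^2_tL^4_x}\lesa\Omega_\la+\la^{-1}N .
\end{equation}
Next, averaging the identity $z_\la=iG\p_tu_\la$ over $[t,t+h]$ gives
\[
 z_\la(t)=i\la^2GP_\la\,\delta_hu(t)-\frac1h\int_0^h\delta_\tau z_\la(t)\,d\tau\qquad(t\in I_h).
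\]
As $\la^2GP_\la$ is bounded on $L^4$ uniformly in $\la\g2$, this proves the bound \eqref{eq:z} on $I_h$. By \eqref{eq:dz} with $\tau=h$, the same bound holds on $I_h+h$. These two intervals cover $I$, since $h\les T/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loss}]
Lemmas \ref{lem:time} and \ref{lem:space} give
\[
 X\lesa(K+\la_0^{1/2})N+K^{-\frac14}X .
\]
Since $X<\infty$, we can absorb the last term by choosing $K=K(B)$ large. Thus
\[
 X\lesa\la_0^{1/2}N\lesa(1+T)^{\frac12}\|\nabla u\|_{L^\infty_tL^2_x}.
\]
Letting $\si\nearrow\frac12$, the theorem follows by monotone convergence.
\end{proof}

\section{Local and global well-posedness}\label{sec:gwp}

\subsection{Local well-posedness}
By a \emph{solution} on an interval $I$ we mean a pair $(u,V)\in C(I;H^{\frac12}\times L^2)$ which satisfies \eqref{eq:Z} and has $u\in L^2_{loc}(I;W^{\frac12,4})$. We take the local theory from \cite[Theorems 1.1, 7.6, 7.7 and 8.1]{CHN23}, as does \cite[Section 7]{CHN21}. It holds for data of any size and makes no reference to the ground state.

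\begin{theorem}[\cite{CHN23}]\label{thm:lwp}
Let $(s,\ell)$ satisfy \eqref{eq:sl}. In particular $(s,\ell)=(\frac12,0)$ is allowed.
\begin{enumerate}
\item Every point of $H^s\times H^\ell$ has a neighbourhood $U$ and a time $\delta>0$ such that all data in $U$ give rise to solutions on $[-\delta,\delta]$. The flow map is Lipschitz from $U$ to $C([-\delta,\delta];H^s\times H^\ell)$, and its first component is also Lipschitz into $L^2([-\delta,\delta];W^{\frac12,4})$.
\item Two solutions on $I$ which agree at one time coincide.
\item A solution on $I$ which lies in $H^s\times H^\ell$ at one time belongs to $C(I;H^s\times H^\ell)$.
\end{enumerate}
\end{theorem}

Solutions in $H^1\times L^2$ conserve mass and energy. Indeed, for Schwartz data this is a direct computation, justified by (iii), and the general case follows by approximation using (i).

We also need a continuation criterion. Results of this kind are known, see \cite[Section 8]{CHN23} and \cite[Theorem 1.1]{HRSZ}. For completeness we prove the version we use, by a simple form of the normal form transformation of \cite{BGHN}.

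\begin{lemma}\label{lem:cont}
Let $(u,V)$ be a solution on $[0,T)$ with $T<\infty$. If $(u,V)$ is bounded in $H^1\times L^2$ and $u\in L^2([0,T);B^{1/2}_{4,2})$, then $(u,V)(t)$ converges in $H^{\frac12}\times L^2$ as $t\nearrow T$.
\end{lemma}

\begin{proof}
Here constants may depend on the norms in the hypothesis. Since $\p_tu$ and $\p_tV$ are bounded in $H^{-1}$, both $u(t)$ and $V(t)$ converge in $H^{-1}$. By interpolation $u(t)$ converges in $H^{\frac12}$. For $V$ it suffices to show that
\begin{equation}\label{eq:Vsum}
 \sum_{\la\g8}\|V_\la\|_{L^\infty_tL^2_x}^2<\infty .
\end{equation}

Let $v=\Re(V)$ and $\la\g8$, and split $u=u_L+u_H$ with $u_L=u_{\les\la/8}$. Note that $P_\la$ annihilates any product of two functions with frequencies $|\xi|\les\la/4$. Hence
\[
 P_\la|u|^2=P_\la|u_H|^2+Q+\overline Q,\qquad Q:=P_\la(\overline{u_L}\,u),
\]
and the Schr\"odinger equation gives
\[
 (i\p_t+\Delta)Q=\Gamma:=P_\la\big[2\nabla\cdot(u_H\nabla\overline{u_L})+\overline{u_L}\,vu-u_HP_{\les\la/8}(v\overline u)\big].
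\]
It follows that $Z=V_\la+(1+|\nabla|)^{-1}Q+(1-|\nabla|)^{-1}\overline Q$ solves
\[
 (i\p_t+|\nabla|)Z=-|\nabla|P_\la|u_H|^2+(1+|\nabla|)^{-1}\Gamma-(1-|\nabla|)^{-1}\overline\Gamma .
\]
On the Fourier support of $P_\la$ we have $|1\pm|\xi||\approx\la$, and $\|Q\|_{L^\infty_tL^2_x}\lesa\|u\|_{L^\infty_tL^4_x}^2\lesa1$. Therefore
\[
 \|V_\la\|_{L^\infty_tL^2_x}\lesa\|V_\la(0)\|_2+\la^{-1}+\la\|u_H\|_{L^2_tL^4_x}^2+\la^{-1}\|\Gamma\|_{L^1_tL^2_x}.
\]
By Bernstein's inequality and \eqref{eq:omega},
\[
 \|u_H\|_{L^2_tL^4_x}+\la^{-1}\|\nabla u_L\|_{L^2_tL^4_x}+\la^{-1}\|u_L\|_{L^2_tL^\infty_x}\lesa\omega_\la ,
\]
while $vu\in L^2_tL^{8/5}_x$ by \eqref{eq:emb}. At frequencies $O(\la)$, passing from $L^{8/5}$ to $L^2$ costs $\la^{1/2}$ and passing to $L^4$ costs $\la^{3/2}$. Thus the first term of $\Gamma$ is $O(\la^2\omega_\la^2)$ in $L^1_tL^2_x$, and the other two are $O(\la^{3/2}\omega_\la)$. We arrive at
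\[
 \|V_\la\|_{L^\infty_tL^2_x}\lesa\|V_\la(0)\|_2+\la^{-1}+\la\omega_\la^2+\la^{\frac12}\omega_\la ,
\]
and \eqref{eq:Vsum} follows from \eqref{eq:young} with $\si=\frac12$.
\end{proof}

\subsection{Global well-posedness below the ground state}

\begin{proof}[Proof of Theorem \ref{thm:gwp}]
By time reversal we may restrict attention to $t\g0$. Let $(u,V)$ be the solution with data $(f,g)$ on its maximal interval $[0,T^*)$. By Theorem \ref{thm:lwp} it is unique and lies in $C([0,T^*);H^s\times H^\ell)$. Since $s\g1$ and $\ell\g0$, it conserves mass and energy.

As in \cite[Section 6]{GN}, the Sobolev inequality \eqref{eq:sob} gives
\begin{equation}\label{eq:coercive}
 E\g\frac12\Big(1-\frac{\|V(t)\|_2}S\Big)\|\nabla u(t)\|_2^2+\frac14\|V(t)\|_2^2 .
\end{equation}
So whenever $\|V(t)\|_2\les S$, we in fact have $\|V(t)\|_2^2\les4E<S^2$. This applies at $t=0$, and by continuity on all of $[0,T^*)$. Returning to \eqref{eq:coercive}, we find
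\[
 \|\nabla u(t)\|_2^2\les\frac{2SE}{S-2\sqrt E}=\frac{2S(S+2\sqrt E)E}{S^2-4E}\les\frac{S^2E}{S^2/4-E}.
\]
Thus \eqref{eq:bounds} holds on $[0,T^*)$, and by conservation of mass $(u,V)$ is bounded in $H^1\times L^2$.

Suppose that $T^*<\infty$, and fix $B$ with $2\sqrt E<B<S$. Since $|u|^2$ is real, the wave equation gives
\[
 \p_t\Re(V)=-|\nabla|\Im(V).
\]
Hence $v=\Re(V)$ satisfies \eqref{eq:v}. Applying Theorem \ref{thm:loss} on $[0,T]$ and letting $T\nearrow T^*$, we obtain
\[
 u\in L^2([0,T^*);B^{1/2}_{4,2})\subset L^2([0,T^*);W^{\frac12,4}).
\]
By Lemma \ref{lem:cont}, $(u,V)$ extends to a solution on the closed interval $[0,T^*]$. Theorem \ref{thm:lwp}(i) with $(s,\ell)=(\frac12,0)$ then continues it beyond $T^*$, contrary to maximality. Therefore $T^*=\infty$.

Finally, let $T<\infty$. The orbit $\{(u,V)(t):0\les t\les T\}$ is compact in $H^s\times H^\ell$, so it is covered by finitely many of the neighbourhoods in Theorem \ref{thm:lwp}(i). Composing finitely many local flow maps shows that, near $(f,g)$, the solution is a Lipschitz function of the data in $C([0,T];H^s\times H^\ell)$, and that $u$ is a Lipschitz function of the data in $L^2([0,T];W^{\frac12,4})$.
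\end{proof}

\end{document}
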